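# Training stress patterns on nearly half of the cells of a 3D cellular packing

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Ameen, Zhang and Schwarz showed that a three-dimensional vertex model can be trained to set the maximum shear stress of up to six cells. Here we prove that an extensive number of cells can be trained, and we determine the largest possible fraction. We keep their energy and hidden-cell update but change the clamp, which in its original form can amplify the error at every learning rate. In a weakly stretched Kelvin packing of $N$ cells, every constraint load below $1/2$ is then attainable. All patterns within $\delta/\log^2N$ per cell of the initial stress are learned, in a number of iterations independent of $N$. No stable packing exceeds load $1/2$, however its cells rearrange. For $o(N^{5/6})$ randomly placed targets, the yield tends to one at an amplitude independent of $N$. For $o(N^{2/3})$ targets, entire deviatoric stress tensors can be trained. We also bound the capacity of disordered packings from below. All results are analytical and concern small changes of stress.

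## I. Introduction

How much can a tissue be taught? Does a larger tissue learn proportionally more, and does it take longer to do so? Such questions arise for any material trained by comparing a free state with a clamped one, as in equilibrium propagation [1] and coupled learning [2].

For spring and flow networks, the answers come mostly from simulation. Rocks *et al.* found that the number of tunable targets grows sublinearly with system size [3], while Bhaumik and Hexner found an approximately extensive capacity under cyclic driving [4]. Hexner trained stress patterns and bounded their size by counting states of self-stress [5]. Zu *et al.* observed that parameter counts are saturated in disordered solids, but not in the crystals they examined [6]. On the rigorous side, Vu *et al.* derived limits imposed by reciprocity [7]. McGinnis, Li and Mori proved local convergence in a fixed linear circuit, given a solution and a rank condition that they showed to be generic [8].

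Tissues have recently joined this list [9,10]. Ameen, Zhang and Schwarz [10] trained the stresses of $N_T$ target cells in a 3D vertex model by adjusting the shape indices of hidden cells. Their yield fell from 80–90% for one or two targets to 37% for six. They proposed a conceptual phase diagram in the constraint load $N_T/N$, but did not locate its boundary.

We show that the largest trainable load in their model is $1/2$. The upper bound is a dimension count. Attaining it requires a packing in which nearly every hidden cell provides an independent control, with estimates that survive as $N\to\infty$. We prove that the Kelvin packing does so, at the parameters of Ref. [10], without assuming stability, a rank condition or the existence of a solution. We also show that random placement of targets in this packing is subextensive, with an exponent of at least $5/6$.

## II. Energetics, Stresses, and Stability

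### A. Cell packing energetics

We use the dimensionless energy of Ref. [10] in a periodic box,

$$e=\kappa\sum_j(v_j-1)^2+\sum_j(s_j-a_j)^2. \tag{1}$$

Here $v_j$, $s_j$ and $a_j$ are the volume, area and target shape index of cell $j$. Each face is triangulated about the mean of its vertices. We write $t_j=s_j-a_j$ for the tension.

Let $u$ be a displacement of the vertices and $Du$ its differences along edges. Every cell quantity is a function of that cell's edge vectors. If $\mathcal C$ is the Hessian of $e$ in these variables, the vertex Hessian is $\mathcal H=D^\top\mathcal CD$. An equilibrium is *stable* if $e$ is smooth near it and

$$u\cdot\mathcal Hu\ge\mu\|Du\|_2^2,\qquad\mu>0. \tag{2}$$

Constants $c,C$ may depend on $\mu$ and on bounds for the geometry of single cells, but never on $N$.

### B. Cellular stress and linear response

The deviatoric stress of a cell is $(2t_j/v_j)\operatorname{dev}M_j$ [10]. Here $M_j=\sum_F\mathbf S_F\otimes\mathbf S_F/|\mathbf S_F|$, summed over the area vectors of its surface triangles. The maximum shear stress is therefore

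$$\sigma_j=|t_j|q_j,\qquad q_j=\frac{\lambda_{\max}(M_j)-\lambda_{\min}(M_j)}{v_j}.$$

It is smooth when $t_j>0$ and $M_j$ has simple eigenvalues. We call such a cell *regular*.

Let $\mathcal S$ and $\mathcal Q$ be the derivatives of $(s_j)$ and $(\sigma_j)$ with respect to the edge vectors. Let $\Gamma=D\mathcal H^{-1}D^\top$, with the inverse taken modulo translations. Linearized force balance gives $Du=2\Gamma\mathcal S^\top\delta a$. Hence

$$\frac{\partial s}{\partial a}=\chi=2\mathcal S\Gamma\mathcal S^\top,\qquad
\frac{\partial\sigma}{\partial a}=J-\operatorname{diag}(q),\qquad J=2\mathcal Q\Gamma\mathcal S^\top. \tag{3}$$

### C. Stability of the Kelvin packing

Place cell centers on the sublattices $\mathbb A=4\mathbb Z^3$ and $\mathbb B=\mathbb A+(2,2,2)$. The vertices of a cell are offset from its center by the permutations of $(0,\pm1,\pm2)$. Each cell has six squares of area $2$, eight hexagons of area $3\sqrt3$, and volume $\ell^3=32$. We write $S=\ell^2s$ and $V=\ell^3v$ in these units. Thus $S_K=12+24\sqrt3$ and $s_K=5.3147\ldots$. Boxes are large and have bounded aspect ratio.

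**Lemma 1.** *Let $\kappa=10$ and $a_j=s_K-t$ with $0<t<0.69$, which includes $a_j=5.0$. The Kelvin packing is a stable equilibrium, with $\mu$ independent of $N$.*

*Proof. Step 1: expansion.* Let face $f$ have initial normal $\mathbf n_f$, vector area $\mathbf A_f$, and piecewise linear normal displacement $h$. Its area is $\mathbf n_f\cdot\mathbf A_f+E_f+O(u^3)$, where $E_f=\frac12\int_f|\nabla h|^2$.

Let $\mathbf d_f$ join the initial centers of the two cells at $f$. The sum $\sum_f\mathbf d_f\cdot\mathbf A_f$ does not depend on $u$. Indeed, the faces whose $\mathbf d_f$ crosses a given plane of odd height form a periodic surface of fixed projected area. Summing over these planes gives $\frac12\sum_fd_{f,z}A_{f,z}$, and the other two axes are alike.

Now $|\mathbf d_f|$ is $4$ for squares and $2\sqrt3$ for hexagons. To second order, the total face area is therefore

$$\text{const}-\beta\sum_{\rm sq}\mathbf n_f\cdot\mathbf A_f+\sum_fE_f,\qquad\beta=\frac2{\sqrt3}-1.$$

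The two squares at each vertex have opposite area gradients, so the packing is in equilibrium.

For a square normal to $z$, let $\Delta_x,\Delta_y$ denote differences along its diagonals. The quadratic part of $\mathbf n_f\cdot\mathbf A_f$ is $\Omega_f=\frac12(\Delta_xu_x\,\Delta_yu_y-\Delta_xu_y\,\Delta_yu_x)$. With $E=\sum_{\rm hex}E_f$, the quadratic part of the energy satisfies

$$e_2\ge\frac{4t}{\ell^2}\Big(E-\beta\sum_{\rm sq}\Omega_f\Big)+\sum_j\Big(\frac{\kappa\,\delta V_j^2}{\ell^6}+\frac{\delta S_j^2}{\ell^4}\Big). \tag{4}$$

Only the terms $E_f$ of the squares have been dropped.

On a hexagon, let $\tilde h_i$ be the vertex values of $h$ minus their mean, and let $\Delta h_i$ be the differences along its edges. Summing over six equilateral triangles gives $E_f=\sum_i(2\tilde h_i^2+\Delta h_i^2)/(4\sqrt3)$. On a six-cycle, $\sum\tilde h_i^2\le\sum\Delta h_i^2\le4\sum\tilde h_i^2$. Thus

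$$E_f\ge\frac{\sqrt3}4\sum\tilde h_i^2,\qquad E_f\ge\frac{\sqrt3}8\sum\Delta h_i^2. \tag{5}$$

*Step 2: rotation of squares.* Every edge lies in one square and two hexagons. Let $\tau$ be the component of $Du$ perpendicular to the edge in the plane of the square. The hexagon normals are $(\sqrt2\,\hat{\boldsymbol\tau}\pm\mathbf n_{\rm sq})/\sqrt3$, so Eq. (5) gives $\sum\tau^2\le2\sqrt3E$. On each square,

$$-\tfrac12\Delta_xu_y\,\Delta_yu_x\le\tfrac18(\Delta_xu_y-\Delta_yu_x)^2=\tfrac1{16}\Big(\sum\tau\Big)^2\le\tfrac14\sum\tau^2.$$

Consequently,

$$\sum_{\rm sq}\Omega_f\le\frac{\sqrt3}2E+\frac14\sum_{\rm diagonals}(\Delta_iu_i)^2. \tag{6}$$

*Step 3: stretching of squares.* Hexagon normals are $\nu/\sqrt3$ with $\nu\in\{\pm1\}^3$. Let $\theta$ be the mean of $\nu\cdot u$ over a hexagon's vertices. The four hexagons at the vertex $(0,\pm1,2)$ have $\nu=(\nu_x,1,\nu_z)$, and their centers are offset from it by $\pm(\nu_x,0,-\nu_z)$. Averaging over these four, define

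$$u^*=\langle\nu\theta\rangle,\qquad\psi=\langle\nu_x\nu_z\theta\rangle,\qquad\xi=u-u^*.$$

All other vertices follow by translations and cyclic permutations of the axes. The functions $1,\nu_x,\nu_z,\nu_x\nu_z$ are orthonormal, so $\langle(\nu\cdot u-\theta)^2\rangle=|\xi|^2+\psi^2$. By Eq. (5),

$$\|\xi\|_2^2+\|\psi\|_2^2\le\sqrt3E. \tag{7}$$

By Parseval's identity we may treat one Bloch wave at a time, with sums taken per cell. On the hexagon centered at $x$, write

$$\theta=(\theta_x\nu_x+\theta_y\nu_y+\theta_z\nu_z-\theta_0\nu_x\nu_y\nu_z)e^{ik\cdot x}.$$

With $\mathsf s_i=\sin k_i$ and $\mathsf c_i=\cos k_i$, the amplitudes at $(0,\pm1,2)$ are

$$\begin{aligned}
u_y^*&=\theta_y\mathsf c_x\mathsf c_z-\theta_0\mathsf s_x\mathsf s_z\pm i(\theta_x\mathsf s_x\mathsf c_z-\theta_z\mathsf c_x\mathsf s_z),\\
\psi&=(\theta_y\mathsf s_x\mathsf s_z-\theta_0\mathsf c_x\mathsf c_z)\pm i(\theta_z\mathsf s_x\mathsf c_z-\theta_x\mathsf c_x\mathsf s_z).
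\end{aligned}$$

Define a four-vector $n$ by $n_0=\mathsf s_x\mathsf s_y\mathsf s_z$, $n_x=\mathsf s_x\mathsf c_y\mathsf c_z$, and cyclically. Put $\phi_i=n_i\theta_i$ and $w=\sum_i\phi_i$.

The two brackets in $\psi$, multiplied by $\mathsf s_y$ and $\mathsf c_y$ respectively, equal $n_0\theta_y-n_y\theta_0$ and $n_x\theta_z-n_z\theta_x$. Lagrange's identity then gives

$$|n|^2|\theta|^2\le|w|^2+\tfrac12\|\psi\|_2^2. \tag{8}$$

The two diagonals along $y$ have $\Delta_yu^*_y=2i[\phi_y-\phi_0\pm(\phi_x-\phi_z)]$. Also, $2\sum|\phi_i|^2\le(\sum|\phi_i|)^2+|w|^2\le|n|^2|\theta|^2+|w|^2$. Summing over the six diagonals,

$$\tfrac14\sum|\Delta_iu_i^*|^2=8\sum|\phi_i|^2-2|w|^2\le2\|\psi\|_2^2+6|w|^2.$$

Each vertex ends two diagonals, so $\frac14\sum|\Delta_i\xi_i|^2\le\|\xi\|_2^2$. The first-order volume $W_j$ swept out by the hexagons of cell $j$ has amplitude $24iw$. Using $|x+y|^2\le\frac32|x|^2+3|y|^2$ with Eqs. (6) and (7), we obtain

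$$\sum_{\rm sq}\Omega_f\le\frac{7\sqrt3}2E+\frac1{64}\sum_jW_j^2.$$

*Step 4: conclusion.* At the vertex $(0,1,2)$ of the cell at the origin, the gradients of $W$, $V$ and $S$ are $(0,1,1)$, $(0,1,\frac32)$ and $(0,1,\sqrt3)$. By symmetry, $W_j=(3+\beta)\delta V_j-(2+\beta)\delta S_j$. Since $7\sqrt3\beta/2<0.94$, Eq. (4) and the Cauchy–Schwarz inequality give

$$e_2\ge\frac{0.24\,t}{\ell^2}E+\left[\frac1{(3+\beta)^2\ell^6/\kappa+(2+\beta)^2\ell^4}-\frac{\beta t}{16\ell^2}\right]\sum_jW_j^2.$$

For $\kappa=10$ the bracket exceeds $(6.7-9.6t)\times10^{-4}>0$. By Eqs. (7) and (8), $e_2$ therefore controls both $\|\xi\|_2^2$ and $|n|^2|\theta|^2$.

In the Brillouin zone, $|n|^2=\frac18\sum_\nu\sin^2(k\cdot\nu)\ge c|k|^2$. The amplitude of $u^*$ at every vertex is $(\theta_x,\theta_y,\theta_z)+O(|k||\theta|)$, so $|Du^*|\le C|k||\theta|$. Hence $\|Du\|_2^2\le Ce_2$. ∎

### D. Long-wavelength response

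Uniform strains of this packing have been studied for foams [11] and tissues [12]. We derive the formula we need.

Stretch the axes by $h_i=1+\varepsilon_i$. By Lemma 1 and the implicit function theorem, there is a unique nearby lattice-periodic equilibrium up to translation. It keeps the mirror symmetries. The hexagon centered at $(h_x,h_y,h_z)$ thus has the vertex $(0,h_y(1+\eta_y),2h_z)$, its two cyclic images, and their reflections through the center. To first order $\sum\eta_i=0$, because this sum is odd under every exchange of two axes.

Put $b=(\varepsilon_y-\varepsilon_z,\varepsilon_z-\varepsilon_x,\varepsilon_x-\varepsilon_y)$. The square normal to $z$ has area $A_z=2h_xh_y(1-\eta_x)(1+\eta_y)$. The hexagon has projected area $4h_xh_y-A_z/2$ along $z$, and $E_f=|b+\eta|^2/(2\sqrt3)$. Adding the faces gives, to second order,

$$S=\frac{S_K}3\sum_{i<j}h_ih_j+4\beta\,\eta\cdot b-2\beta|\eta|^2+2(1+\beta)|b+\eta|^2.$$

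The minimum lies at $\eta=-(1+2\beta)b$. Using $\ell^2M_{ii}=S-h_i\,\partial S/\partial h_i$, we find

$$\begin{aligned}
S&=\frac{S_K}3\sum_{i<j}h_ih_j-(6\beta+8\beta^2)|b|^2+O(\varepsilon^3),\\
M_{ii}-M_{jj}&=-\frac{72\beta}{\ell^2}(\varepsilon_i-\varepsilon_j)+O(\varepsilon^2).
\end{aligned} \tag{9}$$

The *stretched packing* has $(h_x,h_y,h_z)=(\lambda,1,1/\lambda)$, with $\lambda>1$ fixed and close to one. Its cells are regular by Eq. (9). It is uniformly stable, since $\mathcal C$ changes by $O(\lambda-1)$. We continue to label it by the unstretched coordinates.

The operators $\Gamma$, $J$ and $\chi$ are convolutions. Say that a Fourier symbol has *order zero* if it is smooth for $k\ne0$ in the Brillouin zone and its derivatives of order $i$ are $O(|k|^{-i})$. This class is closed under products. With $\langle x\rangle=1+|x|$, its kernels are bounded by

$$C\langle x\rangle^{-3}. \tag{10}$$

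This is the standard dyadic estimate [13]. Four integrations by parts bound the contribution of the shell $|k|\sim2^{-i}$ by $C2^{-3i}\langle2^{-i}x\rangle^{-4}$. Only shells with $2^i\le CN^{1/3}$ contain nonzero wave vectors of the box, and for these the bound survives periodization. The term $k=0$ adds $O(1/N)$.

**Lemma 2.** *The symbol $\Gamma(k)$ has order zero. As $k\to0$ along a direction $\hat k$, $J(k)$ has a limit $J_0(\hat k)$ that is continuous in $\hat k$. In the stretched packing, $J_0$ is not constant.*

*Proof.* Form a matrix $Z(k)$ by applying $D(k)$ to the three translations divided by $|k|$, and to fifteen fixed complementary vertex amplitudes. It is smooth in $(|k|,\hat k)$ up to $|k|=0$. There its range consists of uniform displacement gradients $b\otimes\hat k$ plus lattice-periodic shifts. It remains injective, because periodic shifts cannot cancel a nonzero gradient.

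By Eq. (2), $\Gamma=Z(Z^\dagger\mathcal CZ)^{-1}Z^\dagger$ is then smooth in $(|k|,\hat k,\lambda)$. This proves the first two claims. It also shows that the limiting response minimizes $e_2-2\,\delta a\,\delta s$ per cell over the limiting range.

For $\lambda>1$, $\mathcal Q$ is the derivative of $t(M_{zz}-M_{xx})/v$, which extends smoothly to $\lambda=1$. Take $\lambda=1$ and $\hat k=\hat z$. By mirror symmetry the minimizer is a uniaxial strain $\varepsilon_z$. It is nonzero because $\delta s=2s_K\varepsilon_z/3$. Equation (9) gives $J_0(\hat z)\ne0$, and exchanging axes gives $J_0(\hat x)=-J_0(\hat z)$. These values remain distinct for $\lambda$ near one. ∎

## III. Training Algorithm and Convergence

### A. Algorithm

As in the parallel protocol of Ref. [10], the target cells $T$ keep their shape indices and the $N_H$ hidden cells $H$ adapt. Unless stated otherwise, every cell outside $T$ is hidden. Let $\sigma^*$ be the desired pattern.

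> **Algorithm 1. Contrastive learning with a stress clamp**
>
> 1. In the free state, record $r_j=\sigma_j^*-\sigma_j$ on $T$ and $s^{\rm free}$ on $H$.
> 2. Holding $r$ fixed, minimize $e+2\sum_{j\in T}r_j\sigma_j$ and record $s^{\rm clamped}$.
> 3. On $H$, set $a\leftarrow a+\gamma(s^{\rm free}-s^{\rm clamped})$.
> 4. Remove the clamp, minimize $e$, and repeat.

Step 3 is the update of Ref. [10], and step 2 is the nudge of equilibrium propagation [1]. Both are local. In $\nabla\sigma_j=q_j\nabla s_j+t_j\nabla q_j$, the first term acts like a change of shape index. The second is a pressure together with an orientation-dependent surface tension, and it is absent from the original clamp.

By Eq. (2), both energies are strictly convex modulo translations while $Du$, $\delta a$ and $r$ are small in the maximum norm. "Minimize" means relaxing to the minimum in this neighborhood, where no edge is short enough to reconnect.

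### B. Convergence

In linear response, step 3 is $\delta a_H=\gamma J_{TH}^\top r$. One iteration then multiplies $r$ by $I-\gamma G$, where

$$G=J_{TH}J_{TH}^\top.$$

Positivity of $G$ is the analog of the coercivity condition of Ref. [8]. We need a nonlinear statement that also tracks system size.

Say that a pattern is *learned at rate $\rho<1$* if $\max_j|r_j|\le\rho^n$ after $n$ iterations and the packing converges to a stable state with stresses $\sigma^*$. We use a pair of norms $X,X'$. Either both are $\ell^2$, or they are $\sup|f|/\omega$ and $\sup|f|/\omega^2$. Here $0<\omega\le2$ is a weight with bounded ratios between neighboring cells and edges.

**Lemma 3.** *Start from a stable state with regular targets. Let $K\ge1$ and $\rho_0<\rho<1$. Suppose that, as maps from $X'$ to $X$,*

$$\|A\|\le K,\qquad\|A(I-\gamma G)^nA'\|\le K\rho_0^n \tag{11}$$

*for all products $A,A'$ of at most five factors from $\Gamma,\mathcal S_H,\mathcal Q_T$ and their transposes. Then every pattern with initial error $\|r_0\|_{X'}\le\delta/K^2$ is learned at rate $\rho$. The constant $\delta>0$ is independent of $N$ and $K$.*

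*Proof.* At iteration $n$, let $y_n$ be the change in edge vectors on clamping, $\alpha_n$ the update of $a_H$, and $\zeta_n$ the change in the free edge vectors. Subtracting the force balances of the relevant states gives the exact equations

$$\begin{aligned}
y_n&=-\Gamma(2\mathcal Q_T^\top r_n+f_n^1),&\alpha_n&=-\gamma\mathcal S_Hy_n+f_n^2,\\
\zeta_n&=\Gamma(2\mathcal S_H^\top\alpha_n+f_n^3),&r_{n+1}&=r_n-\mathcal Q_T\zeta_n+f_n^4.
\end{aligned}$$

The Taylor remainders $f_n$ are smooth local functions of $Y_n=(r_n,y_n,\alpha_n,\zeta_n)$ and of $\sum_{m<n}(\alpha_m,\zeta_m)$. They vanish when $Y_n=0$ and have no linear part.

Give sequences the norms $\|Y\|=\sup_n\rho^{-n}\|Y_n\|_X$ and $\|f\|'=\sup_n\rho^{-n}\|f_n\|_{X'}$. Local products map $X\times X$ boundedly into $X'$, and the sums over $m$ are at most $\|Y\|/(1-\rho)$. For small sequences, therefore,

$$\|f(Y)-f(\tilde Y)\|'\le C(\|Y\|+\|\tilde Y\|)\,\|Y-\tilde Y\|.$$

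For prescribed $f$, the equations reduce to $r_{n+1}=(I-\gamma G)r_n$ plus terms of the form $A'f_n$. By Eq. (11), their solution obeys $\|Y\|\le CK(\|r_0\|_{X'}+\|f\|')$. Composing with $Y\mapsto f(Y)$ gives a contraction of the ball of radius $2C\delta/K$ when $\delta$ is small.

The fixed point stays in the convex neighborhood, so it is the trajectory of Algorithm 1. Its errors and increments decay as $\rho^n$. ∎

In $\ell^2$, Eq. (11) holds with $K=O(1)$ whenever $G\ge m^2I$ for a fixed $m>0$ and $\gamma\le1/\|G\|$.

### C. Failure of the shape-index clamp

The clamp of Ref. [10] changes $a_T$ until the targets reach $\sigma^*$. Even when this is done exactly, the resulting update can point the wrong way.

**Proposition 1.** *Take the stretched packing with $\kappa=10$, $a_j=5.0$, $T=\mathbb A$ and $H=\mathbb B$. In linear response, each iteration with the exact shape-index clamp multiplies a sufficiently long-wavelength error $r\propto\cos kz$, $k\ne0$, by more than $1+0.02\gamma$. This holds for every $\gamma>0$. Algorithm 1 damps the same mode for small $\gamma$.*

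*Proof.* The clamp solves $(J_{TT}-q)\delta a_T=r$, and the update is $\delta a_H=-\gamma\chi_{HT}\delta a_T$. Let $g=(\pi/2,0,0)$, so that $e^{ig\cdot x}$ is $1$ on $\mathbb A$ and $-1$ on $\mathbb B$. Write $J_\pm=\frac12[J(k)\pm J(k+g)]$, and likewise $\chi_\pm$. These are real and even by inversion symmetry. The error multiplier is

$$1+\gamma\,\frac{J_-\chi_-}{J_+-q}.$$

At $\lambda=1$, cubic symmetry gives $q=0$ and $J(g)=0$. Since $J_0(\hat z)\ne0$, the coefficient of $\gamma$ tends to $\frac12[\chi_0(\hat z)-\chi(g)]$ as $k\to0$ and $\lambda\to1$. Here $\chi_0$ is the directional limit of $\chi$.

Each susceptibility equals $\delta s^2/e_2$ on the responding mode. Equation (9) gives

$$\chi_0(\hat z)=\left[1+\frac{\kappa-4t(6\beta+8\beta^2)/\ell^2}{(2s_K/3)^2}\right]^{-1}=0.560\ldots$$

At $g$, symmetry allows each vertex only to move a common distance $y$ away from the center of its $\mathbb A$ square. Then $\delta V=\delta S=\pm24y$, $E_f=0$ and $\Omega_f=2y^2$. Equation (4) is an equality, with three squares per cell, so

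$$\chi(g)=\left[1+\frac\kappa{\ell^2}-\frac{\beta t\ell^2}{24}\right]^{-1}=0.507\ldots$$

Half the difference exceeds $0.026$. For Algorithm 1, the multiplier is $1-\gamma J_-^2$ with $J_-\ne0$. ∎

## IV. Results

Call a target set *trainable* if the patterns realized on it by stable states, as $a_H$ varies, have positive measure. This is a minimal requirement for any learning rule.

### A. Limits on the constraint load

**Theorem 1.** *(a) No target set with $N_T>N_H$ is trainable, even if all rearrangements are allowed. In particular, no load above $1/2$ is trainable.*

*(b) There is an integer $b$ such that, within the Kelvin topology, a uniformly random set of $N_T\gg N^{1-1/b}$ targets is trainable with probability tending to zero.*

*Proof.* (a) There are countably many topologies. In each, the stable states modulo translations form a manifold of dimension $N_H$, by the implicit function theorem. The stresses are locally Lipschitz on it, so their image in $\mathbb R^{N_T}$ has measure zero.

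(b) Consider a cubic block of $b=2n^3$ cells, all of them targets. Force balance at its interior vertices involves no hidden parameter, and the interior Hessian is positive definite. Its stable configurations thus lie in a manifold locally parametrized by its $O(n^2)$ boundary vertices. Fix $n$ so that this dimension is below $b$. Then no set containing the block is trainable.

The packing contains $cN$ disjoint blocks. The expected number lying entirely in $T$ diverges, and these events are pairwise negatively correlated. Chebyshev's inequality completes the proof. ∎

### B. Teaching patterns at every load below one half

Index $\mathbb A$ by $\mathbb Z^3$. Let $T_P$ consist of the cells of $\mathbb A$ whose three indices, modulo $P$, are all at least $P_0$. These targets form blocks separated by corridors of width $P_0$. We take boxes commensurate with the period $P$. The load is $\frac12(1-P_0/P)^3$, which tends to $1/2$ as $P$ grows.

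**Theorem 2.** *For the stretched packing there is a $P_0$ with the following property. For each $P>P_0$ and each sufficiently small $\gamma$, there are $\delta>0$ and $\rho<1$, independent of $N$, such that every pattern on $T_P$ with*

$$\max_j|\sigma_j^*-\sigma_j^{\rm initial}|\le\frac\delta{\log^2N}$$

*is learned by Algorithm 1 at rate $\rho$.*

Together with Theorem 1, this identifies $1/2$ as the supremum of trainable loads. Each target can be raised or lowered independently of the others.

*Proof. Step 1: controls with no far field.* Write $J(k)=p(k)/d(k)$, where $d=\det\mathcal H(k)$. Both $p$ and $d$ are trigonometric polynomials, which we identify with their finitely supported coefficients. We clear the denominator, a familiar device for periodic operators [14].

For finitely supported $f$, the change $\delta a=d*f$ is balanced by the finitely supported displacement $2\operatorname{adj}(\mathcal H)D^\top\mathcal S^\top f$. Hence

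$$J(d*f)=p*f, \tag{12}$$

both on the infinite lattice and in every large box.

*Step 2: independence.* Put

$$\tilde d(k)=d(k)d(k+g),\qquad\tilde p(k)=\tfrac12[p(k)d(k+g)-p(k+g)d(k)].$$

Their coefficients are supported on $\mathbb A$ and $\mathbb B$, respectively. If $f$ is supported on $\mathbb B$, then $\delta a=\tilde d*f$ changes only hidden cells. The resulting stress change on $\mathbb A$ is $\tilde p*f$.

The polynomial $\tilde p$ is nonzero. Otherwise $J(k)=J(k+g)$ would have a limit at $k=0$, contrary to Lemma 2. Let $x_0$ be the lexicographically largest point in its support. For any finite $U\subset\mathbb A$, the matrix $[\tilde p(i-j+x_0)]_{i,j\in U}$ is triangular with nonzero diagonal. So any stress change on $U$ is produced by some $f$ supported on $U-x_0$.

On $\mathbb A$, that change vanishes beyond a distance $\operatorname{diam}(\operatorname{supp}\tilde p)$ from $U$, whatever the size of $U$. Choose corridors wider than this, and apply the same construction to every block. We obtain a finite-range operator $\Phi$ with $J_{TH}\Phi=I$ and $\|\Phi\|\le1/m$, where $m>0$ is independent of $N$. Since $y=\Phi^\top J_{TH}^\top y$ for every $y$, it follows that $G\ge m^2I$. The same holds on the infinite lattice.

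*Step 3: convergence.* All operators in Eq. (11) have period $P$. By Lemma 2, their Bloch matrices for this period have order zero. For small $\gamma$, Step 2 gives $\|I-\gamma G(k)\|\le1-\gamma m^2$.

By the product rule, the derivatives of $(I-\gamma G(k))^n$ of order $i\le4$ are bounded by $C(1+n)^4(1-\gamma m^2)^n|k|^{-i}$. Fix $\rho_0\in(1-\gamma m^2,1)$. Equation (10) then bounds the kernel of $A(I-\gamma G)^nA'$ by $C\rho_0^n\langle x\rangle^{-3}$, and that of $A$ by $C\langle x\rangle^{-3}$. Summing over the box gives Eq. (11) with $\omega=1$ and $K=C\log N$. Lemma 3 applies. ∎

### C. Teaching randomly placed cells

Reference [10] chooses its targets at random. By Theorem 1(b), such sets cannot be extensive in our setting. They can still be large, and the logarithm in the amplitude disappears.

**Theorem 3.** *In the stretched packing, choose $N_T=o(N^{5/6})$ targets uniformly at random. For each sufficiently small $\gamma$, there are $\delta>0$ and $\rho<1$ independent of $N$ such that, with probability tending to one, every pattern with $\max_j|\sigma_j^*-\sigma_j^{\rm initial}|\le\delta$ is learned at rate $\rho$.*

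*Proof. Step 1: any five cells are independent.* Let $|U|\le5$. We claim that $d*f$ and $p*f$ can be prescribed independently on $U$, with $f$ finitely supported. If not, duality gives real vectors $y,z$ on $U$, not both zero, such that

$$J(k)\hat y(k)=\hat z(k),\qquad\hat y(k)=\sum_{x\in U}y_xe^{ik\cdot x}. \tag{13}$$

Necessarily $y\ne0$.

Suppose first that $U$ lies in a plane. Then $J=\hat z/\hat y$ is invariant under shifts of $k$ normal to that plane. Being continuous at small nonzero $k$, it has a limit at zero. This contradicts Lemma 2.

Otherwise, let $i$ be the order of vanishing of $\hat y$ at zero. Since $J$ is bounded, $|\hat z|\le C|\hat y|$. Thus, in almost every direction, $J_0$ is the ratio of the Taylor terms of degree $i$. For $i=0$ this ratio is constant. For $i=1$ it is a bounded ratio of linear forms, which is also constant.

Hence $i\ge2$, and both $y$ and $z$ have zero sum and zero first moment. On at most five noncoplanar points, such vectors span at most one dimension. Then $J$ is constant, again a contradiction.

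*Step 2: uniformity.* For each $U\ni0$ with $|U|\le5$, choose $f$ so that, on $U$, $d*f$ vanishes and $p*f$ is the indicator of $0$. The same $f$ works for every set that agrees with $U$ on the finite supports of $d*f$ and $p*f$.

The family of these sets $U$ is compact in the product topology. So finitely many $f$ suffice, and all the supports lie within some radius $R_0$. Suppose each target has at most four others within distance $R_0$. Then Eq. (12) supplies a bounded finite-range right inverse of $J_{TH}$. As before, $G\ge m^2I$, with $m$ independent of $T$ and $N$.

*Step 3: sparsity.* Any $i$ given cells are all targets with probability at most $(N_T/N)^i$. Fix $R\ge R_0$. Union bounds show that two events hold with probability tending to one:

- No ball of radius $5R$ contains six targets. The failure probability is $O(N_T^6/N^5)$.
- No ball of radius $N^{1/36}$ contains thirteen targets. The failure probability is $O(N^{-1/12})$.

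The second event implies, for every position $x$ and every $R'\ge0$,

$$\sum_{j\in T,\ |x-j|\ge R'}\langle x-j\rangle^{-3}\le12\langle R'\rangle^{-3}+CN^{-1/12}\log N. \tag{14}$$

We have $G=(JJ^\top)_{TT}-J_{TT}J_{TT}^\top$. Equations (10) and (14) therefore give $|G_{ij}|\le C\langle i-j\rangle^{-3}$.

Link targets at distance at most $R$. The resulting clusters have at most five cells. Measure vectors on $T$ by their largest Euclidean norm over clusters, which is equivalent to the maximum norm. For small $\gamma$, the diagonal blocks of $I-\gamma G$ have norm at most $1-\gamma m^2$. By Eq. (14), the remaining part has norm at most $\gamma m^2/2$ once $R$ and then $N$ are large. Thus $(I-\gamma G)^n$ decays geometrically in the maximum norm.

*Step 4: convergence.* Take $\omega(x)=\langle\operatorname{dist}(x,T)\rangle^{-3}+1/\log N$. Then

$$\omega(x)^2\le2\sum_{j\in T}\langle x-j\rangle^{-6}+\frac2{\log^2N}.$$

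Convolving with $\langle x\rangle^{-3}$ gives at most $C\sum_j\langle x-j\rangle^{-3}+C/\log N$. By Eq. (14), this is at most $C\omega(x)$. Every convolution of order zero therefore maps $X'$ boundedly into $X$.

Restriction to $T$ maps $X$ back into $X'$, because $1\le\omega\le2$ there. Restriction to $H$ is the identity minus restriction to $T$. Each operator in Eq. (11) is thus a sum of boundedly many products in which these two kinds of map alternate, with $(I-\gamma G)^n$ acting on $T$. So $K=O(1)$, and Lemma 3 applies. ∎

### D. Teaching stress tensors

The deviatoric tensor is smooth even where it vanishes. We can therefore train it in the unstretched packing. Take $r_j$ to be the tensor error, and read $r_j\sigma_j$ in Algorithm 1 as a tensor contraction. Lemma 3 holds with the same proof.

**Theorem 4.** *In the unstretched Kelvin packing, choose $N_T=o(N^{2/3})$ targets uniformly at random. For sufficiently small $\gamma$, with probability tending to one, every assignment of deviatoric stress tensors of norm at most $\delta$ is learned at rate $\rho$. Both $\delta>0$ and $\rho<1$ are independent of $N$.*

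In particular, the principal axes can be prescribed, and the ratios between the shear stresses of different targets are unrestricted.

*Proof.* Now $J(k)$ is a traceless symmetric tensor. Along a coordinate axis, Eq. (9) makes $J_0(\hat k)$ a nonzero multiple of $\hat k\otimes\hat k-I/3$.

The same holds along a body diagonal. Threefold symmetry makes the limiting strain a multiple of $\hat k\otimes\hat k$, and this multiple is nonzero because the minimizer in Lemma 2 has $\delta s\ne0$. By cubic symmetry, it remains to check that off-diagonal strain changes $M$. A simple shear $u=\varepsilon z\hat x$ has $\delta s=\delta v=0$. By Eq. (2), its relaxed area is $s_K+c\varepsilon^2$ with $c>0$. Hence $M_{xz}=-ds/d\varepsilon=-2c\varepsilon$ to first order.

These seven values of $J_0$ span the traceless symmetric tensors, and the three axial values sum to zero. For a pair $U=\{0,x\}$, Eq. (13) becomes

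$$(y_0+y_xe^{ik\cdot x}):J(k)=z_0+z_xe^{ik\cdot x}.$$

Letting $k\to0$ in the seven directions gives $z_x=-z_0$ and $y_x=-y_0$. Dividing by $1-e^{ik\cdot x}$ and repeating gives $y_0=0$ and $z_0=0$. So any two cells are independent.

Steps 2–4 of Theorem 3 now apply with clusters of at most two cells. A cluster of three occurs with probability $O(N_T^3/N^2)\to0$. ∎

### E. Disordered packings

Without periodicity, the response of single cells still bounds the capacity from below. Consider any stable packing of regular cells. Let $J'$ be $J$ with its diagonal removed, let $\Lambda=\|J'\|$, and let $m_0$ be the smallest Euclidean norm of a row of $J'$. The condition $m_0>0$ says that each cell alone can be trained in linear response.

**Theorem 5.** *Suppose $m_0>0$.*

*(a) A uniformly random target set has $G\ge\frac12m_0^2I$ with probability at least $1-16(\Lambda/m_0)^4N_T^2/N$.*

*(b) Some target set with $N_T\ge(m_0/\Lambda)^4N/256-2$ has $G\ge\frac1{16}m_0^2I$.*

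*For these sets and small $\gamma$, every pattern with $\|r_0\|_2\le\delta$ is learned at rate $\rho$. The constants depend only on $\gamma$, $m_0$, $\mu$ and the bounds on single cells.*

*Proof.* Write $G=(J'J'^\top)_{TT}-J'_{TT}(J'_{TT})^\top$. The diagonal of the first term is at least $m_0^2$. Call the rest of $G$ the remainder $F$.

Two given cells are both targets with probability at most $(N_T/N)^2$. So each of the two parts of $F$ has mean squared Frobenius norm at most $\Lambda^4N_T^2/N$, and $\mathbb E\|F\|_F^2\le4\Lambda^4N_T^2/N$. By the min–max principle, $G$ has at most $4\|F\|_F^2/m_0^4$ eigenvalues below $m_0^2/2$. Markov's inequality gives (a).

For (b), take $n=\lfloor(m_0/\Lambda)^4N/32\rfloor$ targets. For some choice, the spectral projection $\Pi$ of $G$ onto $[m_0^2/2,\infty)$ has rank $n'\ge n/2$.

We use restricted invertibility [15] in the form of Spielman and Srivastava [16]. For an $n\times n$ matrix $L$ and $0<\epsilon<1$, it provides $\lfloor\epsilon^2\|L\|_F^2/\|L\|^2\rfloor$ columns whose least squared singular value is at least $(1-\epsilon)^2\|L\|_F^2/n$.

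With $L=\Pi$ and $\epsilon=1/2$, we obtain $\lfloor n'/4\rfloor$ targets on which $G\ge m_0^2I/16$. Making the discarded targets hidden only increases this matrix. Convergence follows from Lemma 3 in $\ell^2$. ∎

## V. Discussion

Stress training in the 3D vertex model scales to arbitrarily many cells. With the shape indices of the targets held fixed, load $1/2$ is a sharp outer boundary for the phase diagram proposed in Ref. [10]. Below it, suitably placed targets reach any tolerance in $O(\log(1/\mathrm{TOL}))$ iterations, regardless of system size. The mechanism is elastic. The far field of a contracting cell depends on direction, and this alone prevents the responses of the targets from being linearly dependent.

Load is not the only control parameter. Placement matters, since regular arrangements are extensive while random ones have a capacity exponent of at least $5/6$ and strictly less than one. The clamp matters too, since the same hidden-cell update can damp or amplify a given error.

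These guarantees have limits. Theorems 2–4 concern the Kelvin packing, and we have not computed $\delta$, $\rho$ or $P_0$. The constants in Theorem 2 may deteriorate as the load approaches $1/2$. For disordered packings, extensive capacity requires stability and single-cell sensitivity to be uniform in $N$, and the amplitude is controlled only in $\ell^2$. Our clamp needs anisotropic tension on the targets. We prove no convergence for the large stress changes and rearrangements simulated in Ref. [10], and Theorem 1 does not cover its sequential protocol, in which targets also adapt. Rearrangements cannot raise the parallel threshold, but whether they can provably enlarge the range of learnable stresses remains open.
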